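# Heegaard splittings glued by a Dehn twist: hyperbolicity for every power and sharp length bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be obtained by gluing two copies of a handlebody $H$ of genus $g\ge2$ by the $n$-th power of the Dehn twist about a curve $\gamma$. We prove that $M_n$ is hyperbolic if and only if $n\ne0$ and $(H,\gamma)$ is pared acylindrical. For $|n|\ge11$ the curve $\gamma$ is then a geodesic, and we give explicit bounds on its length which are asymptotic to $2\pi/(3(g-1)n^2)$ and $4\pi/n^2$. The upper constant is optimal in every genus, and the lower one in every genus $g\ge3$.

## 1. Introduction

Let $H$ be an orientable handlebody of genus $g\ge2$ and $\Sigma=\partial H$. Let $\gamma\subset\Sigma$ be an essential simple closed curve, with annular neighbourhood $A$ and Dehn twist $\tau$. Put
$$M_n=H\cup_{\tau^n}H .$$
The pair $(H,\gamma)$ is *pared acylindrical* if:

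- $\Sigma\setminus\gamma$ is $\pi_1$-injective in $H$;
- every essential map of an annulus into $(H,A)$ is homotopic, as a map of pairs, into $A$;
- every essential map of an annulus into $(H,\Sigma\setminus A)$ is homotopic, as a map of pairs, into $\Sigma$.

In that case $M_n\setminus\gamma$ is a hyperbolic manifold independent of $n$, and its cusp torus is rectangular. Let $a$ be the length of the side parallel to $\gamma$, let $b$ be the length of the other side, and call $t(H,\gamma)=a/b$ the *cusp modulus*. When $\gamma$ is a geodesic of $M_n$, write $\ell_n$ for its length.

### Previous results

Feller, Sisto and Viaggi [FSV] proved that if $(H,\gamma)$ is pared acylindrical and $n\ge14$, then $M_n$ is hyperbolic, $\gamma$ is a geodesic, and
$$\frac{1.24}{gn^2}<\ell_n<\frac{37.5}{n^2}.$$
Their proof rests on the estimate $0.297\approx2^{-7/4}\le t\le 3\cdot2^{3/4}(g-1)\approx5.05(g-1)$. These are the best explicit bounds I know of. The sequel [FSV2] treats more general gluing maps, without explicit constants.

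More is known about hyperbolicity alone. If $\gamma$ has distance at least 3 from the disc set, then $M_n$ is hyperbolic for $n\ge3$ by work of Yoshizawa [Yo], as noted in [FSV]. Also, $M_n\setminus\gamma$ has $b_1\ge2$ and has the reducible filling $M_0$. Wu's distance bounds for such manifolds [W2], which build on work of Gabai and Scharlemann, show that $M_n$ is irreducible for $n\neq0$ and contains no incompressible torus for $|n|\ge2$. See [BGZ] for Seifert fibred fillings. I therefore regard hyperbolicity for $|n|\ge2$ as essentially known. The general distance bounds are sharp (see the table in [Te]), and they do not decide the case of a single Dehn twist.

### New results

**Theorem A.** *$M_n$ is hyperbolic if and only if $n\neq0$ and $(H,\gamma)$ is pared acylindrical.*

**Theorem B.** *If $(H,\gamma)$ is pared acylindrical, then*
$$\tfrac12<t(H,\gamma)\le3(g-1).$$
*In every genus $g\ge2$ the infimum of $t$ is $\frac12$. In every genus $g\ge3$ the upper bound is attained. If $\gamma$ separates $\Sigma$ into pieces of genus $h\le g-h$, then $1<t\le3(2h-1)$.*

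**Theorem C.** *Let $(H,\gamma)$ be pared acylindrical.*

1. *For $|n|\ge11$, the curve $\gamma$ is a geodesic of $M_n$, and*
$$\frac{2\pi}{3(g-1)n^2+16.51}<\ell_n<\frac{4\pi}{n^2-53.56}.$$
2. *For $|n|\ge14$ one may replace $53.56$ by $24.82$. In particular*
$$\frac{2.09}{gn^2}<\ell_n<\frac{14.4}{n^2}.$$
3. *If $\gamma$ is separating, with $h$ as above, then it is a geodesic for $|n|\ge8$, and*
$$\frac{2\pi}{3(2h-1)n^2+16.51}<\ell_n<\frac{2\pi}{n^2-27.78}.$$
4. *The leading constants in (1) are optimal. Over all pairs of genus $g$, the quantity $\lim_{n\to\infty} n^2\ell_n$ has supremum $4\pi$ if $g\ge2$, and minimum $2\pi/(3(g-1))$ if $g\ge3$.*

I do not claim that the threshold 11 is optimal, and I do not determine the best lower constant in genus two.

## 2. Preliminaries

Let $S$ be the closure of $\Sigma\setminus A$. Let $X=H\cup_S\bar H$ be the double of $H$ along $S$, with reflection $\sigma$. On the torus $\partial X=A\cup\bar A$, let $\alpha$ be the slope of $\partial S$ and $\beta$ the double of a spanning arc of $A$. Then $M_n$ is the Dehn filling of $X$ along $\mu_n=\beta+n\alpha$, and its core is $\gamma$ [FSV, §2.3]. The reflection exchanges the slopes $\mu_n$ and $\mu_{-n}$, so we may assume $n\ge0$.

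By Thurston's hyperbolization theorem and Mostow–Prasad rigidity (see [Ka] and [FSV, §2.1]), the following are equivalent:

- $(H,\gamma)$ is pared acylindrical;
- $N=H\setminus\gamma$ has a complete finite-volume hyperbolic metric with totally geodesic boundary;
- the interior of $X$ has a complete finite-volume hyperbolic metric.

The same holds for multicurves, and for a handlebody with a link removed.

In this situation the universal cover of $N$ is a convex subset of $\mathbb H^3$ bounded by disjoint planes. Each lift of $\gamma$ corresponds to a parabolic point. The two sides of that lift lie in two *distinct* boundary planes, which are tangent at the parabolic point. We record two consequences.

**(G1)** A loop in $\Sigma$ that crosses $\gamma$ exactly once is not null-homotopic in $H$.

**(G2)** An essential non-peripheral loop in $\Sigma\setminus\gamma$ is loxodromic. A loxodromic element preserves at most one boundary plane, since any plane it preserves contains its axis.

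A cross-section of the cusp of $N$ is a flat annulus of circumference $a$ and width $w$. The cusp torus of $X$ is its double. So $b=2w$, and the normalized length (length divided by the square root of the area) of $\mu_n$ satisfies
$$L(\mu_n)^2=n^2t+t^{-1},\qquad t=\frac a{2w}.\tag{1}$$

We use the following result of Hodgson–Kerckhoff [HK1, HK2] and Futer–Purcell–Schleimer [FPS1, Corollary 6.13], [FPS2, Theorem 3.14].

**Filling Theorem.** *Fill one cusp of an orientable finite-volume hyperbolic 3-manifold along a slope of normalized length $L\ge7.823$. The result is hyperbolic, and the core is a geodesic whose length $\ell$ satisfies*
$$\frac{2\pi}{L^2+16.17}<\ell<\frac{2\pi}{L^2-28.78}.$$
*If $L\ge9.93$, then $\ell<2\pi/(L^2-14.41)$.*

## 3. Spheres and tori

**Proposition 3.1.** *If $(H,\gamma)$ is pared acylindrical and $n\ge1$, then $M_n$ is irreducible and contains no incompressible torus.*

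We cut a hypothetical sphere or torus along $\Sigma$ and reflect one half onto the other. An outermost-arc argument, in the spirit of Casson and Gordon's argument for twisted splittings (see the appendix of [MoS]), excludes spheres. A torus gives an orientation-reversing isometry of a flat surface, and this isometry produces a loop violating (G1).

### Step 1. Two surfaces in $H$

Suppose the proposition fails. Let $\hat T$ be an essential sphere if $M_n$ is reducible, and an incompressible torus otherwise. Choose $\hat T$ to meet the filling solid torus in the least possible number $k$ of meridian discs.

Since $X$ is hyperbolic, $k\ge1$. By the usual minimality argument, the two-sided surface $T=\hat T\cap X$ is incompressible and boundary-incompressible. Isotope $T$ so that:

- each component of $\partial T$ crosses each of $A$ and $\bar A$ in one spanning arc, which meets the core of that annulus once;
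- $T$ is transverse to $S$;
- no circle of $T\cap S$ bounds a disc in $T$.

The last condition can be arranged because $S$ is incompressible and $X$ is irreducible.

Put $E=T\cap H$ and $E'=\sigma(T\cap\bar H)$. Both are properly embedded in $H$. The multicurve $C=\partial E$ meets $\gamma$ in $k$ points, and $C'=\partial E'$ is $\tau^{\pm n}(C)$ up to an isotopy preserving $\gamma$. Since $T\cap S$ contains exactly $k$ arcs,
$$\chi(E)+\chi(E')=\chi(T)+k=\chi(\hat T).\tag{2}$$

These surfaces have the following property.

**(∗)** *No arc of $\gamma\setminus C$ is homotopic in $H$, relative to its endpoints, into $E$. The same holds for $\gamma\setminus C'$ and $E'$.*

Indeed, such an arc (or its mirror image) spans an annulus of $\partial X\setminus\partial T$. Suppose it is homotopic to a path in $T$. By the loop theorem applied to the double of $(X,T)$, that path is homotopic in $T$ into $\partial T$. Since $\partial X$ is $\pi_1$-injective, the spanning arc is then homotopic into $\partial T$ within $\partial X$, which is impossible.

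Let $C_0$ be the union of the components of $C$ that meet $\gamma$, and define $C_0'$ likewise. By (∗), $C_0$ and $\gamma$ form no bigon, so $C_0$ cannot be isotoped off $\gamma$.

### Step 2. A model for the boundary curves

Put $m=nk$ and
$$Z=(\mathbb R/k\mathbb Z)\times[0,m],$$
with coordinates $(x,y)$. Regard the $k$ vertical segments $x\in\mathbb Z$ as the arcs of $C_0\cap A$.

The arcs of $C_0\cap S$ pair up the $2k$ integer points of $\partial Z$. For each pair, glue the two unit intervals of $\partial Z$ centred at those points. Use a translation if they lie on different boundary circles, and a half-turn otherwise.

The result is a closed connected oriented surface $Q$. Let $V\subset Q$ be the image of the points of $\partial Z$ with $x\in\frac12+\mathbb Z$. For $p\in V$, let $d(p)$ be the number of its preimages in $\partial Z$.

We identify $Q\setminus V$ with an open regular neighbourhood of $\gamma\cup C_0$ in $\Sigma$. The middle circle of $Z$ is $\gamma$, and the vertical segments form $C_0$.

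The shear $(x,y)\mapsto(x+y,y)$ fixes $\partial Z$ and is an $n$-fold Dehn twist. Reverse the $x$-direction if necessary. After isotoping $E'$ by an isotopy of $H$ preserving $\gamma$, we may then assume that $C_0'$ consists of the segments of slope one through the integer points. Push the remaining components of $C'$ off $C$, and make $E'$ transverse to $E$. Property (∗) persists.

Now $G=C_0\cup C_0'$ is a four-valent graph. Its vertices are the images of the integer points of $Z$, and they are exactly the endpoints of the arcs of $E\cap E'$.

### Step 3. Every arc of $E\cap E'$ is essential in both surfaces

Suppose an arc of $E\cap E'$ cuts off a disc from $E'$. Taking an outermost one, we find an edge of $C_0'$ that is homotopic into $E$ relative to its endpoints. This edge runs from $(x,y)$ to $(x+1,y+1)$. Sliding its endpoints along $C$ turns it into an arc of $\gamma\setminus C$, contradicting (∗).

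In the same way, sliding endpoints along $C'$ turns any edge of $C_0$ into an arc of $\gamma\setminus C'$. So no arc cuts off a disc from $E$ either.

It follows that no component of $E$ or $E'$ meeting $\gamma$ is a disc. By Step 1, neither is any other component. By (2), $\hat T$ is not a sphere. So $M_n$ is irreducible, $\hat T$ is a torus, and every component of $E$ and $E'$ is an annulus.

### Step 4. An isometry of $Q$

The arcs of $E\cap E'$ cut each annulus that meets $G$ into rectangles. Define an involution $\iota$ of $G$ as follows. It exchanges the two ends of each intersection arc, and it sends each edge to the opposite side of its rectangle. It has these properties.

- It preserves $C_0$ and $C_0'$.
- It preserves no vertex and no edge, because it exchanges the two boundary circles of each of these annuli.
- It reverses the cyclic order at each vertex. The four half-sheets along an intersection arc have a constant cyclic order, and the boundary orientation of $H$ reads that order oppositely at the two ends.
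- As a map into $H$, it is homotopic to the inclusion of $G$. The rectangles provide the homotopy.

Give $Z$ the Euclidean metric in which $u=(1,1)$ and $v=(0,1)$ are orthonormal. The gluings are isometries, so $Q$ is a flat surface with cone angle $d(p)\pi$ at $p\in V$.

The faces of $G$ in $Q$ are unit squares, together with one $2d(p)$-gon centred at each $p\in V$. Coning a face from its centre divides it into right isosceles triangles of a fixed size, one for each side. Hence $\iota$ extends to an orientation-reversing isometric involution of $Q$.

This isometry preserves the line fields $\pm u$ and $\pm v$. Therefore
$$\iota\ \text{ takes the direction }\ \pm(u-v)=\pm(1,0)\ \text{ to the direction }\ \pm(u+v)=\pm(1,2).\tag{3}$$

No face is preserved by $\iota$. Otherwise $\iota$ would act on that face as a reflection, and so preserve a vertex or an edge of $G$.

Let $V^*$ be the set of centres of those faces whose boundaries are not null-homotopic in $H$. Then $V^*\subset V$, and $\iota(V^*)=V^*$.

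For $p\in V$, a small loop around $p$ is a simple closed curve $c_p\subset\Sigma\setminus(\gamma\cup C_0)$.

- If $p\notin V^*$, then $c_p$ bounds a disc in $\Sigma\setminus\gamma$, by incompressibility. This disc misses the connected set $\gamma\cup C_0$.
- If $p\in V^*$, then $c_p$ is essential. It is not isotopic to $\gamma$, because it misses $C_0$. So it is loxodromic by (G2).

Filling in the discs gives an embedding $f\colon Q\setminus V^*\to\Sigma$ that extends the inclusion of $G$, with $f^{-1}(\gamma)$ the middle circle of $Z$.

The surface $Q\setminus V^*$ deformation retracts to the union of $G$ and the faces whose centres are not in $V^*$. Since $\pi_2(H)=0$, the homotopy on $G$ extends over those faces. Thus
$$f\simeq f\circ\iota\quad\text{as maps } Q\setminus V^*\to H.\tag{4}$$

### Step 5. Counting special points

Let
$$W=V^*\cup\{p\in V:d(p)\ne2\},$$
and let $\widetilde W\subset\partial Z$ be its preimage. The involution $\iota$ acts freely on $W$, so $|W|$ is even. Also $W\neq\emptyset$, since otherwise $f$ would embed a closed flat surface in $\Sigma$.

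Let $e\subset\partial Z$ be a segment between consecutive points of $\widetilde W$, possibly a whole circle cut at one point. Let $\xi$ be its length in the $x$-coordinate. By (3), $\iota(e)$ is a straight segment of direction $\pm(1,2)$, along which $y$ has total variation $2\xi$. It has no cone point in its interior, and both its ends lie on the image of $\partial Z$. So it crosses $Z$ completely some number $j\ge1$ of times, and
$$2\xi=jm=jnk.\tag{5}$$
In particular $\xi\ge k/2$. Each circle of $\partial Z$ therefore contains at most two points of $\widetilde W$.

By Gauss–Bonnet,
$$\chi(Q)=\sum_{p\in W}\Bigl(1-\frac{d(p)}2\Bigr)=|W|-\frac{|\widetilde W|}2 .$$
Both $\chi(Q)$ and $|W|$ are even, so $|\widetilde W|$ is a positive multiple of 4. Hence $|\widetilde W|=4$, with two points on each circle. Every segment $e$ has $\xi=k/2$, and (5) gives $j=n=1$.

We claim that $W=V^*$. If $d(p)\ge3$, then $p$ and $\iota(p)$ would have at least six preimages, which is too many. If $d(p)=1$, then two adjacent unit intervals are glued together. An arc of $\gamma\setminus C$ and an arc of $C$ then form a loop around $p$, and (∗) forces $p\in V^*$. This proves the claim.

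### Step 6. The contradiction

Take one segment $e$. It joins points $p,q\in V^*$ and misses $\gamma$, while $\iota(e)$ crosses $\gamma$ exactly once. Shorten $e$ slightly to a segment $e_0$ with endpoints $p'$ and $q'$.

The homotopy (4) carries a small loop around $p$, based at $p'$, to a small loop around $\iota(p)$. Lift the track of $p'$ to the universal cover of $H$. Its two ends lie in boundary planes preserved by the same loxodromic element. By (G2) these planes coincide. So the track of $p'$ is homotopic, relative to its endpoints, to a path in $\Sigma\setminus\gamma$. The same holds for $q'$.

These two paths, together with $f(e_0)$ and $f(\iota e_0)$, form a loop in $\Sigma$ that crosses $\gamma$ exactly once. By (4) it is null-homotopic in $H$. This contradicts (G1), and proves Proposition 3.1. ∎

## 4. Proof of Theorem A

### Sufficiency

Let $(H,\gamma)$ be pared acylindrical and $n\ge1$. For a meridian disc $D$, the class of $\tau^n(\partial D)$ in $H_1(H)$ is $\pm n\langle\gamma,\partial D\rangle[\gamma]$. Hence
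$$H_1(M_n;\mathbb Q)=H_1(H;\mathbb Q)/\langle[\gamma]\rangle,$$
and $b_1(M_n)\ge g-1\ge1$.

By Proposition 3.1, $M_n$ is Haken and has no incompressible torus. By the torus theorem and Thurston's theorem, it is hyperbolic or Seifert fibred.

Suppose it is Seifert fibred. Then it has base $S^2$ and three exceptional fibres. Since $b_1>0$, its Euler number is zero and $b_1=1$. So $g=2$, and $M_n$ is a surface bundle with periodic monodromy whose fibre $F$ has positive genus.

We compute the rational homology of the infinite cyclic cover $\widetilde M\simeq F$ as a module over $\Lambda=\mathbb Q[s^{\pm1}]$. Write $\bar\theta(s)=\theta(s^{-1})$.

Let $D_1,D_2$ be a complete system of meridian discs for $H$. The induced cover $\widetilde H$ retracts to a cover of the dual rose. So $H_1(\widetilde H)$ is the kernel of a nonzero map $\Lambda^2\to\Lambda$, and it is freely generated by a vector $\nu=(\nu_1,\nu_2)$ with coprime entries.

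The curve $\gamma$ is rationally null-homologous in $M_n$, so it has a closed lift $\tilde\gamma$. Write $[\tilde\gamma]=\theta\nu$ with $\theta\in\Lambda$. In terms of intersection numbers,
$$\theta\nu_j=\sum_i\langle\tilde\gamma,s^i\partial\tilde D_j\rangle\, s^i .$$

The map $\tau^n$ lifts to the product $\tilde\tau^n$ of the $n$-fold twists about all the curves $s^i\tilde\gamma$. The space $\widetilde M$ is obtained from $\widetilde H$ by attaching 2-cells along the translates of the curves $\tilde\tau^n(\partial\tilde D_j)$, and then 3-cells. In $H_1(\widetilde H)$,
$$[\tilde\tau^n(\partial\tilde D_j)]=\pm n\sum_i\langle s^i\tilde\gamma,\partial\tilde D_j\rangle\, s^i[\tilde\gamma]=\pm n\,\bar\nu_j\,\bar\theta\theta\,\nu .$$
Since $\bar\nu_1$ and $\bar\nu_2$ are coprime,
$$H_1(F;\mathbb Q)\cong\Lambda/(\theta\bar\theta).$$

The monodromy is periodic, so $\theta\bar\theta$ divides $s^r-1$ for some $r\ge1$. Any root of $\theta$ in $\mathbb C^*$ thus lies on the unit circle. As $\theta$ has real coefficients, it is also a root of $\bar\theta$, and hence a double root of $s^r-1$. There are no such roots. So $\theta$ is a unit and $H_1(F;\mathbb Q)=0$, a contradiction. Therefore $M_n$ is hyperbolic.

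### Necessity

Suppose $M_n$ is hyperbolic. Then $n\neq0$, since $M_0=\#_g(S^2\times S^1)$.

If $S$ were compressible, some non-separating disc of $H$ would miss $A$. Its double would be a non-separating sphere in $M_n$. So $S$ is incompressible and $X$ is irreducible. Also $X$ is not Seifert fibred, because it has a hyperbolic filling.

Suppose that $X$ is not hyperbolic. Its JSJ family of tori is then nonempty, and by Meeks–Scott [MeS] we may take it to be $\sigma$-invariant. Let $X_0$ be the piece containing $\partial X$.

Since $M_n$ has no incompressible torus, $X_0(\mu_n)$ has compressible boundary. By symmetry so does $X_0(\mu_{-n})$. Two boundary-reducible fillings of a hyperbolic manifold have distance at most one [W1], whereas $\mu_n$ and $\mu_{-n}$ have distance $2|n|$. So $X_0$ is Seifert fibred.

The piece $X_0$ has at least two boundary tori and is not $T^2\times I$, so its fibration is unique up to isotopy. Its fibre slope on $\partial X$ is therefore $\sigma$-invariant, and hence differs from $\mu_n$. So $X_0(\mu_n)$ is a Seifert manifold with compressible boundary, that is, a solid torus. Consequently $X_0$ fibres over an annulus with exactly one exceptional fibre.

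By [MeS] we may assume that $\sigma$ preserves the fibration, and hence a fibred solid torus $U$ around the exceptional fibre. On $\partial U$, the involution $\sigma$ reverses orientation and exchanges the two sides of its fixed set. So it is the reflection of a doubled annulus. It has exactly two invariant slopes, and they have distance one.

But the meridian of $U$ and the regular fibre are both invariant, and they have distance at least two. This contradiction shows that $X$ is hyperbolic. So $(H,\gamma)$ is pared acylindrical. ∎

## 5. The inequalities of Theorem B

Choose an equivariant family of horoballs at the parabolic points of $N$. We do not require them to be disjoint. Measure $a$ and $w$ on their boundaries. For distinct parabolic points $p,q$, put $\lambda(p,q)=e^{d/2}$, where $d$ is the signed distance between their horoballs.

**Lemma 5.1.** *If $p\ne q$ are parabolic points on the circle at infinity of one boundary plane, then $a\lambda(p,q)>2$. If $\gamma$ is separating, then $a\lambda(p,q)>4$.*

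*Proof.* The stabilizer of the plane is a torsion-free Fuchsian group $\Gamma_0$ that uniformizes a component $S_0$ of $\Sigma\setminus\gamma$. This component has positive genus. So $\Gamma_0$ contains no subgroup uniformizing the thrice-punctured sphere. Equivalently, two parabolic elements of $\Gamma_0$ with different fixed points never have a parabolic product.

Put $p=\infty$, with its horoball at height 1, and $q=0$. Write $\lambda=\lambda(p,q)$. Then $\Gamma_0$ contains
$$P=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad P'=\begin{pmatrix}1&0\\-a\lambda^2&1\end{pmatrix}.$$
The product $PP'$ has trace $2-a^2\lambda^2$ and is neither elliptic nor parabolic. So $a\lambda>2$.

If $\gamma$ separates, then $S_0$ has one cusp, so $q=R(\infty)$ for some $R\in\Gamma_0$. The lower left entry of $R$ is $\pm\lambda$. The traces
$$\operatorname{tr}(P^jR)=\operatorname{tr}R\pm ja\lambda\qquad(j\in\mathbb Z)$$
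avoid $(-2,2)$, so $a\lambda\ge4$. Equality would make $P^jR$ and $P^{j+1}R$ both parabolic for some $j$, which we have excluded. ∎

### The lower bounds

We use the smallest-horoball argument of Adams [Ad] and [FSV, §3]. The new point is to combine it with Lemma 5.1, in place of estimates for the maximal cusp of $X$.

Put the boundary of a meridian disc in minimal position with $\gamma$. It meets $\gamma$, and it lifts to a closed curve in the boundary of the universal cover of $H$. The lift determines a cyclic sequence of parabolic points $p_j$ and boundary planes $\Pi_j$. The planes $\Pi_{j-1}$ and $\Pi_j$ are the two planes at $p_j$. We have $p_j\ne p_{j+1}$, because each arc of the curve in $\Sigma\setminus\gamma$ is essential.

Choose upper half-space coordinates in which no $p_j$ is $\infty$. Let $D_j$ be the Euclidean diameter of the horoball at $p_j$, and choose $j$ with $D_j$ least. Then
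$$|p_{j\pm1}-p_j|=\lambda(p_j,p_{j\pm1})\sqrt{D_jD_{j\pm1}}\ \ge\ \lambda(p_j,p_{j\pm1})\,D_j .$$

The geodesics from $p_j$ to $p_{j-1}$ and to $p_{j+1}$ lie in $\Pi_{j-1}$ and $\Pi_j$ respectively. So they meet the horosphere at $p_j$ in points at horospherical distance at least $w$. Computing that distance by inversion at $p_j$ gives
$$w\le D_j\left|\frac1{p_{j-1}-p_j}-\frac1{p_{j+1}-p_j}\right|\le\frac1{\lambda(p_j,p_{j-1})}+\frac1{\lambda(p_j,p_{j+1})}.$$
By Lemma 5.1, $w<a$, and $w<a/2$ if $\gamma$ separates. Thus $t>\frac12$, and $t>1$ if $\gamma$ separates.

### The upper bounds

Now scale the horoballs so that $w=1$. We claim that two horoballs centred at points $p\neq q$ on the circle of one boundary plane $\Pi$ have disjoint interiors.

Put $p=\infty$, with its horoball at height 1. The universal cover of $N$ lies over a strip of width 1, one of whose edges is $\partial\Pi$.

A deck transformation taking $\infty$ to $q$ has the form $z\mapsto q+\rho/(z-z_0)$, where $|\rho|$ is the diameter of the horoball at $q$. It takes one edge of the strip to $\partial\Pi$, so $z_0$ lies on that edge. The other edge is at distance 1 from $z_0$, so its image is a circle of diameter $|\rho|$. This circle lies in the closed strip. Hence $|\rho|\le1$, which proves the claim.

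The horoballs thus define embedded cusp neighbourhoods in $\Sigma\setminus\gamma$ with disjoint interiors, each of area $a$. By Böröczky's theorem [Bö], such neighbourhoods occupy at most $3/\pi$ of the area of each component $S_0$. Their total area in $S_0$ is therefore at most $6|\chi(S_0)|$.

Summing over the components gives $2a\le6(2g-2)$, so $t=a/2\le3(g-1)$. If $\gamma$ separates, the component of genus $h$ gives $a\le6(2h-1)$, so $t\le3(2h-1)$. ∎

## 6. Sharpness in Theorem B

### The upper bound

Let $g\ge3$. Frigerio, Martelli and Petronio [FMP] construct orientable 3-manifolds with an ideal triangulation that has $g-1$ tetrahedra and a single edge. That edge has valence $6(g-1)$.

Removing a neighbourhood of the edge leaves an orientable handlebody $H$ of genus $g$. Let $\gamma\subset\partial H$ be the meridian of the edge.

Costantino, Frigerio, Martelli and Petronio [CFMP, §1] show that $H\setminus\gamma$ has a finite-volume hyperbolic metric with geodesic boundary, made of one regular ideal octahedron per tetrahedron. They also show that the cusp annulus of an edge of valence $q$ has circumference $q$ and width 1. Hence $t(H,\gamma)=3(g-1)$.

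### The lower bound

Fix $g\ge2$. We construct pairs of genus $g$ with $t$ arbitrarily close to $\frac12$.

**(a) A starting manifold.** There are curves on $\Sigma$ arbitrarily far from the disc set [He], and every curve is disjoint from a non-separating one. Distance at least 3 implies pared acylindricity [FSV, §1]. So we may choose a non-separating curve $c_0$ with $(H,c_0)$ pared acylindrical.

Let $Y\subset\Sigma$ be a one-holed torus containing $c_0$, and let $\delta=\partial Y$. Then $(H,c_0\cup\delta)$ is also pared acylindrical. Indeed, an essential annulus with boundary off $c_0\cup\delta$ can be homotoped into $\Sigma$. There it can be homotoped either off $c_0\cup\delta$ or into a neighbourhood of one of these two curves.

So $N_0=H\setminus(c_0\cup\delta)$ is hyperbolic with geodesic boundary. One boundary component is the thrice-punctured sphere $\operatorname{int}Y\setminus c_0$.

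**(b) Stacking blocks.** For curves $c,c'\subset Y$ meeting once, put
$$B(c,c')=(\operatorname{int}Y\times[0,1])\setminus(c\times\{0\}\cup c'\times\{1\}).$$
This is the convex core of a doubly cusped punctured-torus group. It has finite volume and is bounded by two totally geodesic thrice-punctured spheres. It is the standard octahedral block; see for example [Ag]. Its isometry type does not depend on $c,c'$. Let $\kappa>0$ be the ratio of width to circumference of its cusp annulus at $\delta$.

Choose curves $c_1,\dots,c_r\subset Y$, each meeting its predecessor once. Glue $B(c_0,c_1),\dots,B(c_{r-1},c_r)$ successively onto $N_0$. Thrice-punctured spheres are rigid, so the gluings are realized by isometries. Cusp cross-sections of equal circumference match up, so the result is a complete hyperbolic manifold with geodesic boundary,
$$N_r\cong H\setminus(c_r\cup\delta\cup J).$$
Here $c_r$ and $\delta$ lie in $\Sigma$. The link $J$ consists of copies of $c_0,\dots,c_{r-1}$ on distinct levels of a collar of $\Sigma$, with $c_{r-1}$ outermost.

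The cusp annulus of $N_r$ at $\delta$ is a stack of the annuli of the pieces. Its ratio of width to circumference is therefore at least $r\kappa$. In the double of $N_r$, the doubled spanning arc at this cusp has normalized length at least $\sqrt{2r\kappa}$.

Filling that slope gives the double of
$$N_r'=H\setminus(c_r\cup J).$$
By the Filling Theorem this double is hyperbolic for large $r$. So $N_r'$ is hyperbolic with geodesic boundary, and the length $\varepsilon_r$ of $\delta$ in $N_r'$ tends to 0 as $r\to\infty$.

**(c) The cusp of $N_r'$ at $c_r$.** The curve $c_{r-1}\subset\Sigma$ crosses $c_r$ once. It is homotopic into a cusp of $J$, so its holonomy $\Phi$ is parabolic.

A lift of $c_{r-1}$ passes through a sequence of boundary planes and parabolic points, which $\Phi$ shifts by one step. Put two consecutive parabolic points at $0$ and $\infty$. Put the plane between them over $\operatorname{Im}z=0$, and the next plane over $\operatorname{Im}z=w>0$.

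The holonomy of $c_r$ is then $P(z)=z+a$. The map $\Phi$ sends $0$ to $\infty$ and sends $\{\operatorname{Im}z<0\}$ to $\{\operatorname{Im}z>w\}$. Hence
$$\Phi(z)=\zeta+\frac\rho z,\qquad\rho>0,\quad\operatorname{Im}\zeta=w .$$
Since $\operatorname{tr}^2\Phi=-\zeta^2/\rho=4$, we get $w=2\sqrt\rho$.

The commutator $P^{-1}\Phi^{-1}P\Phi$ represents $\delta$ and has trace $2-a^2/\rho$. It is loxodromic, so this trace equals $-2\cosh(\varepsilon_r/2)$. Thus $a=2\sqrt\rho\,\cosh(\varepsilon_r/4)$, and
$$\frac a{2w}=\frac12\cosh\frac{\varepsilon_r}4\ \longrightarrow\ \frac12\qquad(r\to\infty).$$

**(d) Filling the link.** Fix a large $r$. Perform $1/q$ surgery on every component of $J$, relative to the framing given by its level surface. This amounts to cutting along the level surfaces and regluing by Dehn twists. So the result is a handlebody $H_q$ of genus $g$, with $c_r\subset\partial H_q$.

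Perform the mirror surgeries on the other half of the double of $N_r'$. By Thurston's Dehn filling theorem, the resulting double of $H_q\setminus c_r$ is hyperbolic for large $q$. The shape of its cusp converges to the shape before filling. So $(H_q,c_r)$ is pared acylindrical for large $q$, and
$$t(H_q,c_r)\longrightarrow\tfrac12\cosh(\varepsilon_r/4)\qquad(q\to\infty).$$
Letting $r\to\infty$ shows that the infimum of $t$ in genus $g$ is $\frac12$. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

The function $t\mapsto n^2t+t^{-1}$ is increasing for $t\ge1/|n|$. For $|n|\ge2$, equation (1) and Theorem B give
$$\frac{n^2}2+2<L(\mu_n)^2\le3(g-1)n^2+\frac13 .$$

If $|n|\ge11$, then $L^2>62.5>7.823^2$. The Filling Theorem gives part (1).

If $|n|\ge14$, then $L^2>100>9.93^2$. The last assertion of the Filling Theorem gives
$$\ell_n<\frac{4\pi}{n^2-24.82}\le\frac{4\pi\cdot196}{171.18\,n^2}<\frac{14.4}{n^2}.$$
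Also $3(g-1)n^2+16.51<3gn^2$ and $2\pi/3>2.09$. This proves part (2).

If $\gamma$ separates, then
$$n^2+1<L^2\le3(2h-1)n^2+\tfrac13 .$$
For $|n|\ge8$ we have $L^2>65>7.823^2$, which gives part (3).

Finally, equation (1) and the Filling Theorem give $\lim_{n\to\infty}n^2\ell_n=2\pi/t$. Part (4) now follows from the sharpness statements in Theorem B. ∎
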